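\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\rTr}{\widetilde{\operatorname{Tr}}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\even}{\operatorname{even}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\an}{\operatorname{an}}
\newcommand{\triv}{\operatorname{triv}}

\begin{document}

\title[A local boundary condition for the refined analytic torsion]
{A local boundary condition and a metric independent refined analytic torsion on manifolds with boundary}
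\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we construct the refined analytic torsion of an arbitrary flat bundle on an arbitrary compact oriented Riemannian manifold with boundary of dimension $2n+1\geq 3$. Huang and Lee gave a construction with pseudodifferential boundary conditions, for a product metric and unitary boundary holonomy, and proved its invariance under changes of the metric in the interior. We use a local boundary condition, given by a polarization of the $n$-forms on the boundary. We show that the resulting torsion does not depend on the metric at all and is holomorphic in the flat connection and the polarization. We then compute its dependence on the polarization and obtain a diffeomorphism invariant. We finally recover the torsions of Huang and Lee from it by an explicit boundary factor, up to a sign when the boundary is not acyclic.
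\end{abstract}
\maketitle

\section{Introduction}

The refined analytic torsion of M. Braverman and T. Kappeler (\cite{BK1}, \cite{BK2}) is an analytic counterpart of the torsion of M. Farber and V. Turaev (\cite{FT}). For a flat bundle $(E,\nabla)$ on a closed oriented odd dimensional manifold, it is an element of the determinant line of the cohomology, built from the graded determinant of the odd signature operator $\B=\Gamma\nabla+\nabla\Gamma$. It is independent of the metric and holomorphic in $\nabla$ (\cite{BK3}).

On a manifold $M$ with boundary $Y$ one needs a boundary condition which is elliptic for $\B$ and respects both $\nabla$ and the chirality operator $\Gamma$. B. Vertman raised the problem of finding one (\cite[Section 2]{Ve}). He avoided it by taking the direct sum of the relative and absolute complexes. This gives an invariant of every flat bundle, but not that of \cite{BK2} when $Y=\emptyset$. R.-T. Huang and Y. Lee (\cite{HL}) found two pseudodifferential boundary conditions which need no doubling. They assume that the metric is a product near $Y$ and that $E|_Y$ is unitary (their Assumption A). Their main theorem (\cite[Theorem 5.9]{HL}) says that the resulting torsions are unchanged when the metric varies in the interior of $M$.

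In this paper we remove both hypotheses, and the restriction to the interior, by using a \emph{local} boundary condition. Let $\dim M=2n+1\geq3$, let $k$ be the rank of $E$, and let $\iota:Y\to M$ be the inclusion. A polarization of $Y$ is a subbundle $V\subset\Lambda^nT^*Y\otimes\C$ which is maximal positive for the wedge product (Definition \ref{D:pol}). Polarizations always exist and form a contractible space. For $n=1$ they are the complex structures of the oriented surface $Y$. We consider the complex
\begin{equation}\label{E:complex}
\Omega^q_V=\begin{cases}
\{\phi\in\Omega^q(M,E)\mid \iota^*\phi=0\}, & q<n,\\
\{\phi\in\Omega^n(M,E)\mid \iota^*\phi\in C^\infty(V\otimes E)\}, & q=n,\\
\Omega^q(M,E), & q>n,
\end{cases}
\end{equation}
with cohomology $H_V^\bullet(M,E)$, and we impose on $\B$ the condition $\phi,\Gamma\phi\in\Omega_V$. For every flat bundle, every metric $g$ and every $V$ we prove the following.

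\begin{enumerate}
\item The boundary condition is elliptic, and the construction of \cite{BK2} gives a nonzero element $\rho(\nabla,g,V)\in\Det H^\bullet_V(M,E)$ (Theorem \ref{T:exist}).
\item The refined analytic torsion $\rho_{\an}(\nabla,V)=\rho(\nabla,g,V)\otimes\rho(\nabla^{\triv},g,V)^{-k}$ is independent of $g$ (Theorem \ref{T:metric}) and holomorphic in $(\nabla,V)$ (Theorem \ref{T:hol}).
\item As a function of $V$ it is parallel for an explicit connection which depends only on $(Y,E|_Y)$. Hence it defines an invariant of $(M,E,\nabla)$ which involves no choice (Theorem \ref{T:parallel}).
\end{enumerate}

Under the hypotheses of \cite{HL} we also show that the two torsion elements defined there are obtained from $\rho(\nabla,g,V_g)$, where $V_g$ is given by the Hodge star of $Y$, by multiplication with
\begin{equation}\label{E:cj}
c_j=2^{(-1)^n\zeta^Y_{n-1}(0)}\prod_{\substack{0\leq q<n\\ q\equiv j\ (\mathrm{mod}\,2)}}\left(e^{i\pi\zeta_q^Y(0)}\Det\Delta^Y_{q,+}\right)^{(-1)^q},\qquad j=0,1
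\end{equation}
(Theorem \ref{T:compare}). Here $\Delta^Y_{q,+}$ is the Laplacian on coexact $E$-valued $q$-forms on $Y$ and $\zeta_q^Y$ is its zeta function. The formula is exact if $H^\bullet(Y,E)=0$; otherwise we prove it up to sign. With (2) and (3) it determines how these elements depend on the boundary metric.

Local conditions were set aside in \cite{HL}. Indeed the theory of eta invariants for local conditions (\cite{GS}) requires rays of minimal growth in both half planes. Our condition is not self-adjoint and provides them in one half plane. The point is that the graded determinant needs no more, because the graded zeta function is a weighted trace of the complex powers of a single first order boundary problem (Lemma \ref{L:zeta}).

Section 2 introduces the boundary condition and Section 3 defines the torsion element. Sections 4 and 5 treat the dependence on the metric and on the polarization. Section 6 contains the comparison with \cite{HL}.

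We close with related work. For Hermitian connections Huang and Lee compared their torsions with the Ray--Singer torsion and with that of Vertman, and proved a gluing formula in the acyclic case (\cite{HL1}, \cite{HL2}). Holomorphy of the doubled torsion is studied in \cite{BV}. The complex (\ref{E:complex}) is known in field theory: for $n=1$ it is the chiral boundary condition of Chern--Simons theory (see \cite{PY} for one-loop computations), and for odd $n$ and $V=V_g$ it appears in \cite{GRW}. Chiral boundary conditions for determinants of massive Dirac operators are used in \cite{WY}, \cite{Yo}. Statement (3) is modelled on the results of X. Dai and D. Freed (\cite{DF}) and of P. Kirk and M. Lesch (\cite{KL}) for eta and rho invariants. In Sections 5 and 6 we use R. Forman's reduction of a variation of boundary conditions to the boundary (\cite{Fo}) and the stretching method of \cite{DW}, \cite{HL1}.

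\section{A local boundary condition for the odd signature operator $\B$}

\subsection{Green formula and polarizations}
Let $(M,g)$ be a compact oriented Riemannian manifold of dimension $m=2n+1\geq3$. We orient its boundary $Y$ by putting the outward normal first. Let $(E,\nabla)$ be a flat complex vector bundle of rank $k$. We denote by $p_q$ the projection onto $q$-forms and put $\beta=\sum(-1)^qp_q$ and $\epsilon=(-1)^n$. The chirality operators act on $q$-forms by
$$\Gamma=i^{n+1}(-1)^{\frac{q(q+1)}2}\ast_M,\qquad \Gamma^Y=i^{n}(-1)^{\frac{q(q+1)}2}\ast_Y .$$
They are self-adjoint involutions, and $d^*=\Gamma d\Gamma$ on $M$. We put
$$\B=\Gamma\nabla+\nabla\Gamma,\qquad\nabla^\#=\Gamma\nabla\Gamma,\qquad T=\beta\Gamma\nabla .$$
For the outward unit conormal $\nu$ and a tangential form $\omega$ we have
\begin{equation}\label{E:normal}
\beta\Gamma(\nu\wedge\omega)=-i\Gamma^Y\omega .
\end{equation}
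We fix a Hermitian metric on $E$, which is used only for estimates. Since $T$ is formally self-adjoint up to a bundle endomorphism, (\ref{E:normal}) gives the Green formula
\begin{equation}\label{E:Green}
2\Imm\langle T\phi,\phi\rangle_M=-\langle\Gamma^Y\iota^*\phi,\iota^*\phi\rangle_Y+O(\|\phi\|^2_{L^2}).
\end{equation}
The error term is absent if $\nabla$ is Hermitian.

Put $\sigma=i$ for odd $n$ and $\sigma=-1$ for even $n$. For $v\in\Lambda^nT^*Y\otimes\C$ we have $\sigma\,v\wedge\bar v=-\langle\Gamma^Yv,v\rangle\, d\mathrm{vol}_Y$, and the left side does not involve the metric.

\begin{definition}\label{D:pol}
A polarization of $Y$ is a smooth subbundle $V\subset\Lambda^nT^*Y\otimes\C$ of rank $\frac12\binom{2n}{n}$ such that $\sigma\, v\wedge\bar v>0$ for all nonzero $v\in V$.
\end{definition}

If $\Lambda^\pm$ are the $\pm1$-eigenbundles of $\Gamma^Y$ in degree $n$, the polarizations are the graphs of the bundle maps $\Lambda^-\to\Lambda^+$ of pointwise norm less than $1$. Hence they form a contractible space. We put $V_g=\Lambda^-$, which depends only on the conformal class of $g|_Y$. In general we assume no relation between $V$ and $g$.

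\subsection{The boundary condition}
For a graded subcomplex $W\subset\Omega^\bullet(Y,E)$ which is the range of a pseudodifferential projection we put
$$\Omega_W=\{\phi\in\Omega^\bullet(M,E)\mid\iota^*\phi\in W\},$$
and we denote by $\B_W$ the $L^2$-closure of $\B$ on $\Omega_W\cap\Gamma\Omega_W$. The complex $\Omega_V$ of (\ref{E:complex}) corresponds to
$$W_V:\quad C^\infty(V\otimes E)\to\Omega^{n+1}(Y,E)\to\cdots\to\Omega^{2n}(Y,E).$$

The operator $\B_W$ commutes with $\Gamma$. Let $D=D_W$ be the restriction of $\epsilon\B_W$ to $\ker(\Gamma-\epsilon)$, where it acts as $\nabla+\nabla^\#$. The map $\phi\mapsto\phi+\epsilon\Gamma\phi$ identifies both the even and the odd forms with $\ker(\Gamma-\epsilon)$, so that $\epsilon\B_W\cong D\oplus D$. The same map identifies $\Omega^{\leq n}(M,E)$ with $\ker(\Gamma-\epsilon)$, and we usually let $D$ act there. Then
\begin{equation}\label{E:D}
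D=\nabla(1-p_n)+\nabla^\#+Tp_n\qquad\text{on }\Omega^{\leq n}(M,E).
\end{equation}
For $W=W_V$ the boundary condition of $D$ is
\begin{equation}\label{E:BC}
\iota^*p_q\phi=0\quad(q<n),\qquad \iota^*p_n\phi\in C^\infty(V\otimes E).
\end{equation}
It is local and involves neither $g$ nor $\nabla$.

\subsection{Ellipticity and Agmon angles}
We call $W$ \emph{admissible} if, for some $c$ and all $z$ with $\Imm z<-c$, the resolvent $R(z)=(D_W-z)^{-1}$ exists, has norm at most $(-\Imm z-c)^{-1}$, and maps each Sobolev space $H^l$, $l\geq0$, to $H^{l+1}$. The spectrum is then discrete. We choose $\lambda>0$ and an Agmon angle $\theta\in(-\pi,0)$ such that the positively oriented boundary $\gamma$ of $\{|z|>\lambda,\ \theta<\arg z<\theta+2\pi\}$ misses the spectrum of $D$. We denote by $\Pi$ the spectral projection of $D$, and also of $\B_W$, for the disc $|z|<\lambda$, and we put
$$D^{-s}=\frac i{2\pi}\int_\gamma z^{-s}R(z)\,dz\qquad(\re s>0).$$
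This operator vanishes on $\Imm\Pi$ and is of trace class for large $\re s$.

\begin{lemma}\label{L:Agmon}
The boundary problem (\ref{E:D}), (\ref{E:BC}) is elliptic and satisfies Agmon's condition on every ray in the open lower half plane.
\end{lemma}

\begin{proof}
The principal symbol of $D$ is Hermitian with square $|\xi|^2$, which gives the interior condition. At a boundary point we consider the model problem on the Euclidean half space $u\geq0$, with $\nabla=d$ and $E=\C$. Let $\mathcal N(\xi,z)$ be the space of solutions $e^{i\xi\cdot y}\phi(u)$ of $(D-z)\phi=0$ which decay as $u\to\infty$. Here either $\Imm z<0$, or $z=0$ and $\xi\neq0$. We have to show that the boundary operator is bijective on $\mathcal N(\xi,z)$.

The set of parameters is connected and there are no oscillating solutions, so $\dim\mathcal N(\xi,z)$ is constant. For $z=0$ the substitution $(u,\xi)\mapsto(-u,-\xi)$ exchanges decaying and growing solutions. Hence the dimension is $2^{2n-1}$, half the rank of $\Lambda^{\leq n}T^*M$. This equals the number $\sum_{q<n}\binom{2n}q+\frac12\binom{2n}n$ of conditions in (\ref{E:BC}), so it is enough to prove injectivity.

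Let $\phi\in\mathcal N(\xi,z)$ satisfy (\ref{E:BC}) and put $v=\iota^*p_n\phi\in V$. The first condition in (\ref{E:BC}) makes $d(1-p_n)+d^*$ symmetric. The Green formula on the half line therefore gives
$$2\Imm z\,\|\phi\|^2=-\langle\Gamma^Yv,v\rangle\geq0 .$$
If $\Imm z<0$, then $\phi=0$. If $z=0$, then $v=0$, so that $\iota^*\phi=0$. Since $D^2=-\partial_u^2+|\xi|^2$, we get $\phi=e^{-|\xi|u}du\wedge\psi$ for a constant tangential form $\psi$ of degree less than $n$. The tangential part of $D\phi$ in degrees less than $n$ is $|\xi|e^{-|\xi|u}\psi$. Hence $\psi=0$.
\end{proof}

Lemma \ref{L:Agmon} allows us to use Seeley's parametrix (\cite{Se1}, \cite{Se2}; see also \cite[Chapter 3]{Gr1}). It gives the following facts, where $z\to\infty$ in any closed subsector of the open lower half plane.

\begin{itemize}
\item[(S1)] $R(z)$ exists for large $z$ and maps $H^l$ to $H^{l+1}$.
\item[(S2)] For a smooth bundle endomorphism $a$ and $l>m$ there is an expansion $\Tr(aR(z)^l)\sim\sum_{j\geq0}c_j(a)z^{m-l-j}$, uniform in compact smooth families. Each $c_j(a)$ is a sum of integrals over $M$ and $Y$ of densities computed from the jets of $a$, $D$ and the boundary condition in any local trivialization. Consequently $\Tr(aD^{-s})$ extends meromorphically to $\C$, is regular at $0$, and $\Tr(aD^{-s})|_{s=0}+\Tr(a\Pi)=(-1)^lc_m(a)$.
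\item[(S3)] Let $K(z)$ be the Poisson operator, which solves $(D-z)\phi=0$ with given inhomogeneous data in (\ref{E:BC}). Then $\iota^*K(z)$ is a $\Psi$DO of order $0$ on $Y$, holomorphic on the resolvent set. If two such problems coincide near a point of $Y$, the kernels of these operators differ near that point by a smooth kernel which is holomorphic in $z$ and $O(|z|^{-\infty})$.
\end{itemize}

By (\ref{E:Green}) and (\ref{E:BC}) we have $\Imm\langle D\phi,\phi\rangle\geq-c\|\phi\|^2$ on the domain of $D$. Together with (S1) this shows that $W_V$ is admissible.

\section{The graded determinant and the element of the determinant line}

\subsection{Decomposition of the complex}
Let $W$ be admissible and let $G$ be the inverse of $\B_W^2$ on $\ker\Pi$, extended by zero on $\Imm\Pi$. We put
$$h=\nabla^\#G,\qquad P_+=\nabla^\#\nabla G,\qquad P_-=\nabla\nabla^\#G .$$
These operators are bounded on $L^2$. By a \emph{model} of a complex with finite dimensional cohomology we mean a finite dimensional subcomplex whose inclusion is a quasi-isomorphism. Such a complex is the direct sum of its cohomology and a contractible complex, so every finite dimensional subspace lies in a model.

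\begin{lemma}\label{L:decomp}
(1) $\Pi$ and $G$ preserve degrees and commute with $\Gamma$. They commute with $\nabla$ on $\Omega_W$ and with $\nabla^\#$ on $\Gamma\Omega_W$.

\noindent(2) $h$ maps $\Omega^\bullet(M,E)$ to $\Omega_W$, $\Pi h=0$, and $1-\Pi=\nabla h+h\nabla$ on $\Omega_W$. Hence $A=\Imm\Pi$ is a $\Gamma$-invariant model of $\Omega_W$.

\noindent(3) $\Pi$, $P_+$, $P_-$ are complementary projections commuting with the resolvent of $\B_W$, and $\nabla P_-=\nabla^\#P_+=0$.
\end{lemma}

\begin{proof}
Since $\Omega_W$ is a complex, a smooth form $\psi$ lies in the domain of $\B^2_W$ if and only if
\begin{equation}\label{E:dom}
\psi,\quad\Gamma\psi,\quad\Gamma\nabla\psi,\quad\nabla^\#\psi\quad\in\ \Omega_W .
\end{equation}
These conditions are graded and $\Gamma$-invariant. Let $\phi\in\Omega_W$ and $\psi=(\B_W^2-w)^{-1}\phi$. Then $\nabla\psi$ satisfies (\ref{E:dom}) as well: the first three conditions are clear, and $\nabla^\#\nabla\psi=\phi+w\psi-\nabla\nabla^\#\psi\in\Omega_W$. Hence $(\B^2_W-w)^{-1}\nabla\phi=\nabla\psi$. Integration over $|w|=\lambda^2$ gives (1), and (2) follows from (1) and (\ref{E:dom}).

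The space $\Omega^\infty=\bigcap_l\operatorname{Dom}\B_W^l$ is dense, since it contains the smooth forms supported in the interior. By the above it is preserved by $\nabla$, $\Gamma$, $G$, $\Pi$ and the resolvent of $\B_W$. On it (3) follows from (1) and $\nabla^2=0$, and it extends by continuity.
\end{proof}

\begin{lemma}\label{L:cohom}
If $\nabla$ is Hermitian, then $H_V^q(M,E)=H^q(M,Y;E)$ for $q\leq n$ and $H^q_V(M,E)=H^q(M;E)$ for $q>n$.
\end{lemma}

\begin{proof}
This is clear for $q\neq n,n+1$. By (\ref{E:Green}) a closed form in $\Omega^n_V$ has zero pull-back to $Y$, which settles $q=n$. The map $H^{n+1}_V(M,E)\to H^{n+1}(M;E)$ is onto. Since $\Gamma$ acts on $A$, the Euler characteristic of $H_V^\bullet(M,E)$ is zero, so the two dimensions agree by Poincar\'e--Lefschetz duality.
\end{proof}

\subsection{The regularity of the zeta functions at $s=0$}
Let $\B^\pm_{\even}$ be the restriction of $\B_W$ to the even forms in $\Imm P_\pm$. As in \cite{BK2} and \cite{HL}, the graded zeta function is
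$$Z(s)=\zeta_\theta(s,\B^+_{\even})-\zeta_\theta(s,-\B^-_{\even}).$$
The even part of $T|_{\Imm P_+}$ is $\B^+_{\even}$, and its odd part is conjugate by $\Gamma$ to $-\B^-_{\even}$. On $\Omega^{\leq n}(M,E)$ we define
$$Q_q=P_+p_q+P_-p_{q+1}\quad(q<n),\qquad Q_n=P_+p_n .$$
These projections commute with $R(z)$ and their sum is $1-\Pi$.

\begin{lemma}\label{L:zeta}
Put $w_q=(-1)^q(m-2q)$ and $\Theta=\sum_q w_qp_q$. For large $\re s$,
\begin{equation}\label{E:Z}
Z(s)=\sum_{q=0}^n(-1)^q\Tr(Q_qD^{-s})=\Tr(\Theta D^{-s}).
\end{equation}
For $W=W_V$ both functions $\zeta_\theta(s,\pm\B^\pm_{\even})$ extend meromorphically and are regular at $0$.
\end{lemma}

\begin{proof}
Put $\zeta_q=\Tr(Q_qD^{-s})$ and $\zeta_{-1}=0$. On $\Imm Q_n$ we have $D=T$. For $q<n$ the map $p_q+\Gamma p_{q+1}$ conjugates $D|_{\Imm Q_q}$ to the restriction of $\Gamma\nabla$ to $\Imm P_+(p_q+p_{2n-q})$. This restriction is conjugate to its negative by $p_q-p_{2n-q}$. Hence
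$$\zeta_\theta(s,\B^+_{\even})=\sum_{q\ \even}\zeta_q,\qquad\zeta_\theta(s,-\B^-_{\even})=\sum_{q\ \odd}\zeta_q .$$
For $q<n$ the operator $(p_q-p_{q+1})Q_q$ anticommutes with $D^{-1}$, so $\Tr((p_q-p_{q+1})Q_qD^{-s})=0$. Therefore
$$\Tr(p_qD^{-s})=\tfrac12(\zeta_{q-1}+\zeta_q)\quad(q<n),\qquad\Tr(p_nD^{-s})=\tfrac12\zeta_{n-1}+\zeta_n .$$
Since $w_q+w_{q+1}=2(-1)^q$ and $w_n=(-1)^n$, we obtain (\ref{E:Z}). By induction each $\zeta_q$ is a linear combination of the functions $\Tr(p_jD^{-s})$, and (S2) gives the last assertion.
\end{proof}

\subsection{The torsion element}
For a finite dimensional complex $A$ let $\varphi_A:\Det A\to\Det H^\bullet(A)$ be the standard isomorphism (\cite[Section 2.4]{BK2}). For $A=\Imm\Pi$ we choose nonzero $a_q\in\Det A^q$ and put
\begin{equation}\label{E:cGamma}
c_\Gamma=\pm\bigotimes_{q\leq n}\left(a_q\otimes(\Gamma a_q)^{-1}\right)^{(-1)^q},\qquad\rho_{[0,\lambda]}=\varphi_A(c_\Gamma).
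\end{equation}
The sign is that of \cite[Section 4]{BK2} and depends only on the dimensions of the $A^q$. When $Z$ is regular at $0$ we define
$$\Det_{\gr}=e^{-Z'(0)},\qquad\rho(W)=\Det_{\gr}\cdot\rho_{[0,\lambda]}\in\Det H^\bullet(\Omega_W).$$

A change of $\theta$ moves finitely many eigenvalues across the cut and changes $Z'(0)$ by an element of $2\pi i\mathbb Z$. If $\lambda$ is increased to $\lambda'$, then $\Det_{\gr}$ is divided by the graded determinant of the finite dimensional part $\lambda<|z|<\lambda'$. By the algebraic identity of \cite[Proposition 5.10]{BK2}, $\rho_{[0,\lambda]}$ is multiplied by the same number. So $\rho(W)$ is independent of both choices, and we have proved the following.

\begin{theorem}\label{T:exist}
For every flat bundle $(E,\nabla)$, every metric $g$ and every polarization $V$, the condition $\phi,\Gamma\phi\in\Omega_V$ is a local elliptic boundary condition for $\B$. The nonzero element $\rho(\nabla,g,V):=\rho(W_V)$ of $\Det H^\bullet_V(M,E)$ is well defined and independent of $\lambda$ and $\theta$.
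\end{theorem}

\section{The metric independence of the refined analytic torsion}

\subsection{The variation formula}
Let $g_t$ be any smooth family of metrics. A dot denotes the derivative in $t$. We put $\alpha=\dot\Gamma\Gamma=-\Gamma\dot\Gamma$, which is a degree preserving bundle endomorphism.

\begin{lemma}\label{L:var}
Assume that $W=W_V$, or that $W$ is admissible and $\alpha$ vanishes near $Y$. Then, with traces taken over forms of degree at most $n$ and for large $\re s$,
$$\dot Z(s)=-s\Tr(\beta\alpha D^{-s}),\qquad\dot\rho_{[0,\lambda]}=\Tr(\beta\alpha\Pi)\,\rho_{[0,\lambda]} .$$
\end{lemma}

\begin{proof}
In both cases the domain of $D$ in $\Omega^{\leq n}(M,E)$ is independent of $t$, and $\alpha$ maps $\Omega^{\leq n}(M,E)$ into $\Gamma\Omega_W$. Locally in $t$ we can keep $\gamma$ fixed. Then $\Pi$ and $D^{-1}$ are smooth families of operators $L^2\to H^1$. Since $P_-p_{q+1}=\nabla p_qD^{-1}p_{q+1}$ for $q<n$, the $Q_q$ are smooth families of bounded projections.

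From $\dot Q_q=Q_q\dot Q_q(1-Q_q)+(1-Q_q)\dot Q_qQ_q$ we get $\Tr(\dot Q_qD^{-s})=0$. Using $\dot R=-R\dot DR$ we obtain
$$\dot\zeta_q=-s\Tr(\dot DF_q),\qquad F_q=Q_qD^{-s-1},\qquad\dot D=\alpha\nabla^\#-\nabla^\#\alpha+\alpha Tp_n .$$
By Lemma \ref{L:decomp} we have on $\Omega^\infty\cap\Omega^{\leq n}(M,E)$, where $p_{n+1}=0$,
$$(\nabla^\#+Tp_n)F_q=p_qQ_qD^{-s},\qquad F_q\nabla^\#=Q_qD^{-s}p_{q+1}.$$
The first identity extends to $L^2$ by continuity. On $\Gamma\Omega_W$ we have $F_q\nabla^\#=Q_qD^{1-s}G\nabla^\#=Q_qD^{1-s}h$, which is $L^2$-bounded. So the second identity holds there too, and in particular on the range of $\alpha$. As $F_q:L^2\to H^1$ is of trace class, it follows that $\Tr(\nabla^\#\alpha F_q)=\Tr(Q_qD^{-s}p_{q+1}\alpha)$. Thus
$$(-1)^q\dot\zeta_q=-s(-1)^q\Tr\left(\alpha(p_q-p_{q+1})Q_qD^{-s}\right)=-s\Tr(\beta\alpha Q_qD^{-s}),$$
and summation over $q$ gives the first formula.

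We prove the second at $t=0$. The map $J_t=\Pi_t|_{A_0}:A_0\to A_t$ is an isomorphism of complexes inducing the identity on $H^\bullet(\Omega_W)$. Hence $\rho_{[0,\lambda]}(t)$ is given by (\ref{E:cGamma}) for the fixed complex $A_0$ and the involution $\Gamma'_t=J_t^{-1}\Gamma_tJ_t$. We differentiate $\Pi_t\Gamma'_t=\Pi_t\Gamma_t|_{A_0}$ and get $\dot\Gamma'=\Pi\dot\Gamma|_{A_0}$. So $\Gamma'_ta_q$ has logarithmic derivative $-\Tr(\alpha\Pi p_q)$, and the formula follows from (\ref{E:cGamma}).
\end{proof}

\subsection{The refined analytic torsion}
We mark with ``$\triv$'' the objects associated to the trivial flat line bundle.

\begin{definition}
The refined analytic torsion is
$$\rho_{\an}(\nabla,V)=\rho(\nabla,g,V)\otimes\rho(\nabla^{\triv},g,V)^{-k}\in\Det H^\bullet_V(M,E)\otimes\left(\Det H^\bullet_V(M,\C)\right)^{-k}.$$
\end{definition}

By Lemma \ref{L:cohom} the line $\Det H_V^\bullet(M,\C)$ depends only on $M$. After fixing a generator of it once, $\rho_{\an}$ lies in $\Det H^\bullet_V(M,E)$. If $Y=\emptyset$, we get the torsion of \cite{BK2} divided by its value on the trivial bundle of rank $k$.

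\begin{theorem}\label{T:metric}
For any two metrics $g_0$, $g_1$ on $M$ there is a number $a(g_0,g_1,V)$ such that for every flat bundle of every rank $k$,
$$\rho(\nabla,g_1,V)=e^{k\,a(g_0,g_1,V)}\rho(\nabla,g_0,V).$$
In particular $\rho_{\an}(\nabla,V)$ does not depend on the Riemannian metric.
\end{theorem}

\begin{proof}
Let $g_t=(1-t)g_0+tg_1$. We integrate the first formula of Lemma \ref{L:var} over a small $t$-interval and continue it to $s=0$, which the uniformity in (S2) permits. This gives
$$\dot\rho=\left(\Tr(\beta\alpha D^{-s})|_{s=0}+\Tr(\beta\alpha\Pi)\right)\rho=(-1)^lc_m(\beta\alpha)\,\rho .$$
In a flat local frame of $E$, near an interior or a boundary point, the operator $D$, the condition (\ref{E:BC}) and $\beta\alpha$ are direct sums of $k$ copies of those of the trivial line bundle. Hence $c_m(\beta\alpha)=k\,c_m^{\triv}(\beta\alpha)$, and we integrate over $0\leq t\leq 1$.
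\end{proof}

\subsection{Holomorphic families}
Let $(\nabla_w,V_w)$ be a smooth family of flat connections on $E$ and polarizations, holomorphic in a point $w$ of a complex manifold. As in \cite{BK3}, the lines $\Det H^\bullet_{V_w}$ carry the holomorphic structure in which $\varphi_{A_w}$ is holomorphic for holomorphic families of models $A_w$.

\begin{theorem}\label{T:hol}
$\rho(\nabla_w,g,V_w)$ and $\rho_{\an}(\nabla_w,V_w)$ are nowhere vanishing holomorphic sections.
\end{theorem}

\begin{proof}
Write $V_w$ as the graph of $U_w:\Lambda^-\to\Lambda^+$, extended by zero on $\Lambda^+$. The unipotent map $1+U_w-U_{w_0}$ takes $V_{w_0}$ to $V_w$. With a cutoff function it extends to a holomorphic family of automorphisms of $\Lambda^nT^*M\otimes\C$. Conjugation by these makes $D_w$ a holomorphic family with fixed domain and does not change $\Theta$.

Near $w_0$ we keep $\gamma$ fixed. Then $A_w=\Imm\Pi_w$ is a holomorphic family of models. Any other such family is mapped to it by the holomorphic quasi-isomorphism $\Pi_w$, so the holomorphic structure is well defined. By (\ref{E:cGamma}), $\rho_{[0,\lambda]}$ is holomorphic. The function $\Tr(\Theta R_w(z)^l)$ is holomorphic in $w$. By uniformity so are the coefficients and remainders in (S2), and hence so is $Z_w'(0)$.
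\end{proof}

\section{The dependence on the polarization}

The exact sequence $0\to\ker\iota^*\to\Omega_W\to W\to0$ gives an isomorphism
\begin{equation}\label{E:split}
\Det H^\bullet(\Omega_W)\cong\Det H^\bullet(M,Y;E)\otimes\Det H^\bullet(W).
\end{equation}
By the multiplicativity of determinant lines (\cite{KM}), it can be computed from any short exact sequence of models.

We fix the metric and consider a family of admissible complexes
\begin{equation}\label{E:family}
W(t)=\ker(\pi_t:\widehat W\to X),
\end{equation}
where $\widehat W\subset\Omega^\bullet(Y,E)$ is a fixed subcomplex and the $\pi_t$ are surjections, smooth in $t$, which vanish on $\nabla\widehat W$. For a smooth path of polarizations $V_t$ we choose surjective bundle maps $\pi_t:\Lambda^nT^*Y\otimes\C\to N$ with kernels $V_t$, extended by zero in other degrees. Then $\widehat W=\Omega^{\geq n}(Y,E)$ and $X=C^\infty(N\otimes E)$, placed in degree $n$. In Section 6 we shall meet a family with finite dimensional $X$.

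At $t=0$ we define $K_0:X\to\Omega_{\widehat W}$ and $I_0:X\to\widehat W$ by
\begin{equation}\label{E:K0}
K_0f=(1-\Pi-\nabla h-h\nabla)e,\qquad I_0=\iota^*K_0,
\end{equation}
where $e\in\Omega_{\widehat W}$ satisfies $\pi_0\iota^*e=f$. By Lemma \ref{L:decomp} the choice of $e$ does not matter. Since $\nabla e\in\Omega_{W(0)}$, the same lemma gives
\begin{equation}\label{E:K0prop}
\pi_0I_0=1,\qquad\Pi K_0=0,\qquad\nabla K_0f=\Pi\nabla e-\nabla\Pi e\in\Imm\Pi .
\end{equation}

\subsection{The variation of the graded determinant}
Let $S$ and $S^{\triv}$ be $\Psi$DOs on $N\otimes E$ and $N$. We call them \emph{matched} if in every flat local frame the kernels of $S$ and $S^{\triv}\otimes1$ differ by a smooth kernel. The trace of this difference on the diagonal does not depend on the frame. We denote its integral over $Y$ by $\rTr\, S$. If both kernels are continuous and the operators are of trace class, then $\rTr\, S=\Tr S-k\Tr S^{\triv}$.

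\begin{lemma}\label{L:Forman}
For a path of polarizations, $I_0$ is a $\Psi$DO of order $0$, the operators $\dot\pi I_0$ and $\dot\pi I_0^{\triv}$ are matched, and at $t=0$
$$\frac d{dt}\log\frac{\Det_{\gr}}{(\Det^{\triv}_{\gr})^k}=\epsilon\,\rTr(\dot\pi I_0).$$
\end{lemma}

\begin{proof}
For $f\in X$ choose an $n$-form $e$ with $\pi_0\iota^*e=f$. The Poisson operator is $K(z)f=e-R(z)(D-z)e$. Hence
$$\frac1{2\pi i}\oint_{|z|=\lambda}K(z)f\,\frac{dz}z=e-\Pi e-DGDe .$$
We have $De=\nabla^\#e+Te$, and $G$ commutes with $\nabla^\#$ on all $n$-forms. So $DG\nabla^\#e=\nabla he$ and $DGTe=TGTe=h\nabla e$. Therefore
\begin{equation}\label{E:mean}
K_0=\frac1{2\pi i}\oint_{|z|=\lambda}K(z)\frac{dz}z .
\end{equation}
Put $S(z)=\dot\pi\iota^*K(z)$. By (S3), $S(z)$ and $S^{\triv}(z)$ are matched, and $f_S(z)=\rTr\, S(z)$ is holomorphic near $\gamma$ and rapidly decreasing with all derivatives. With (\ref{E:mean}) this proves the first two assertions.

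By (\ref{E:dom}) the domain of $\B_W^2$ in degrees $q<n$ is independent of $V$. The eigenvalues of $D$ on $\Imm Q_q$ are both square roots of those of $\B^2_W$ on $\Imm P_+p_q$. Hence $\zeta_q$ is constant for $q<n$, and $\dot Z=\epsilon\,\partial_t\Tr D^{-s}$.

From $R_t-R_0=-K_t(z)\pi_t\iota^*R_0$ we get $\dot R=-K\dot\pi\iota^*R$. Also $\partial_zK=RK$. For $l>m$ the cyclicity of the trace gives
$$\Tr\partial_z^l\dot R=-l!\sum_{j=0}^l\Tr\left(R^jK\dot\pi\iota^*R^{l-j+1}\right)=-(l+1)!\Tr\left(\dot\pi\iota^*R^{l+1}K\right)=-\Tr\partial_z^{l+1}S .$$
We integrate by parts $l$ times in the definition of $D^{-s}$, insert this formula, subtract $k$ times the same for the trivial bundle, and integrate by parts back. The result is
$$\dot Z(s)-k\dot Z^{\triv}(s)=-\epsilon\,s\,\frac i{2\pi}\int_\gamma z^{-s-1}f_S(z)\,dz .$$
The integral is entire in $s$, and at $s=0$ the two rays of $\gamma$ cancel. So minus the derivative at $s=0$ is $\frac\epsilon{2\pi i}\oint f_S(z)\,dz/z$, which equals $\epsilon\,\rTr(\dot\pi I_0)$ by (\ref{E:mean}).
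\end{proof}

\subsection{A connection on the determinant line of the boundary}
A \emph{lift} for (\ref{E:family}) at $t=0$ is a degree preserving map $I:X\to\widehat W$ such that $\pi_0I=1$ and $\nabla I$ has finite rank. For polarizations we also require it to be a $\Psi$DO of order $0$. By (\ref{E:K0prop}), $I_0$ is a lift. For small $t$ the operator $\pi_tI$ is invertible, and
$$J_t=1-I(\pi_tI)^{-1}\pi_t:W(0)\to W(t)$$
is a linear isomorphism with inverse $1-I\pi_0$. It is the identity on $\nabla\widehat W$.

Let $C$ be a model of $W(0)$ containing $\nabla I(X)$. Then $\nabla J_tC\subset C\cap\nabla\widehat W\subset J_tC$, and $J_t$ induces an isomorphism of complexes $W(0)/C\to W(t)/J_tC$. So $J_tC$ is a model of $W(t)$, and we can define
$$\tau^I_t=\varphi_{J_tC}\circ\Det J_t\circ\varphi_C^{-1}:\Det H^\bullet(W(0))\to\Det H^\bullet(W(t)).$$
A larger model $C'$ gives the same map, because $J_t$ induces an isomorphism of the acyclic complexes $C'/C$ and $J_tC'/J_tC$.

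The difference of two lifts has finite rank. For polarizations this holds because it takes values in $C^\infty(V_0\otimes E)$, where the kernel of $\nabla$ is the finite dimensional space $H^n(W(0))$. We take a model containing the range of $I'-I$. On it $J_t^{-1}J'_t=1-(I'-I)(\pi_tI')^{-1}\pi_t$, and so, with $\Str=\Tr\beta$,
\begin{equation}\label{E:change}
\tau_t^{I'}=\left(1-t\Str\left(\dot\pi(I'-I)\right)+O(t^2)\right)\tau^I_t .
\end{equation}

\begin{lemma}\label{L:frame}
Under (\ref{E:split}) we have $\rho_{[0,\lambda]}(t)=(1+O(t^2))\,(1\otimes\tau_t^{I_0})\,\rho_{[0,\lambda]}(0)$.
\end{lemma}

\begin{proof}
Put $\widetilde J_t=1-K_0(\pi_tI_0)^{-1}\pi_t\iota^*:\Omega_{W(0)}\to\Omega_{W(t)}$. Exactly as above, it defines a map $\widetilde\tau_t$ of determinant lines by means of any model containing $\nabla K_0(X)$. By (\ref{E:K0prop}), $A_0=\Imm\Pi_0$ is such a model.

The map $\Pi_t:\widetilde J_tA_0\to A_t$ is an isomorphism of complexes inducing the identity in cohomology. Hence $\widetilde\tau_t=\varphi_{A_t}\circ\Det(\Pi_t\widetilde J_t)\circ\varphi_{A_0}^{-1}$. Since $\Pi_0K_0=0$, we have $\Pi_t\widetilde J_t=\Pi_t+O(t^2)$ on $A_0$. The map $\Pi_t:A_0\to A_t$ commutes with $\Gamma$ and so preserves $c_\Gamma$. Thus $\rho_{[0,\lambda]}(t)=(1+O(t^2))\widetilde\tau_t\rho_{[0,\lambda]}(0)$.

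It remains to show that $\widetilde\tau_t=1\otimes\tau_t^{I_0}$. Choose a model $C\supset\iota^*A_0$ of $W(0)$, a finite dimensional subcomplex $A'\supset A_0$ with $\iota^*A'=C$, and a model $C^0$ of $\ker\iota^*$ containing $A'\cap\ker\iota^*$. By the five lemma, $0\to C^0\to A'+C^0\to C\to0$ is an exact sequence of models. The map $\widetilde J_t$ is the identity on $C^0$ and induces $J_t$ on $C$, which proves the claim.
\end{proof}

We now put $\mathfrak l_V=\Det H^\bullet(W_V)\otimes\left(\Det H^\bullet(W^{\triv}_V)\right)^{-k}$.

\begin{definition}
A family $x_V\in\mathfrak l_V$, indexed by all polarizations, is parallel if for every smooth path $V_t$
\begin{equation}\label{E:parallel}
x_{V_t}=\left(1+\epsilon\,t\,\rTr(\dot\pi I)+o(t)\right)\left(\tau_t^I\otimes(\tau_t^{I^{\triv}})^{-k}\right)x_{V_0},
\end{equation}
where $I$ and $I^{\triv}$ are lifts. We denote the space of parallel families by $\mathfrak l(Y,E|_Y)$.
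\end{definition}

Any lift differs from $I_0$ by a smoothing operator, so $\rTr(\dot\pi I)$ is defined. By (\ref{E:change}) the condition is independent of the lifts. If $\pi_t$ is replaced by $b_t\pi_t$ with bundle isomorphisms $b_t$, then $\dot\pi I$ is conjugated and $\dot bb^{-1}$ is added, which does not change $\rTr$. So the definition involves only $Y$ and $E|_Y$.

\begin{theorem}\label{T:parallel}
For every flat bundle the space $\mathfrak l(Y,E|_Y)$ is one dimensional, and the family $V\mapsto\rho_{\an}(\nabla,V)$ is a nonzero element
$$\rho_{\an}(\nabla)\in\Det H^\bullet(M,Y;E)\otimes\left(\Det H^\bullet(M,Y;\C)\right)^{-k}\otimes\mathfrak l(Y,E|_Y).$$
It depends only on the oriented smooth manifold $M$ and the flat bundle.
\end{theorem}

\begin{proof}
Lemmas \ref{L:Forman} and \ref{L:frame} show that $\rho_{\an}(\nabla,V)$ satisfies (\ref{E:parallel}). The quotient of any parallel family by this one has zero derivative along every path, and hence is constant. The last assertion follows from Theorem \ref{T:metric}.
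\end{proof}

\section{Comparison with the boundary conditions ${\mathcal P}_{-,{\mathcal L}_0}$ and ${\mathcal P}_{+,{\mathcal L}_1}$}

In this section we make the assumptions of \cite{HL}. The metric is a product on a collar $[0,\ell_0]\times Y$ with inward coordinate $u$, and the Hermitian metric of $E$ is flat there. We decompose $\Omega^\bullet(Y,E)=\Omega_-\oplus\HH\oplus\Omega_+$ into exact, harmonic and coexact forms, and we put $\HH^\pm=\HH\cap\ker(\Gamma^Y\mp1)$.

The conditions of \cite{HL} involve a graded subspace $\mathcal K\subset\HH$, of which we use only that $\Gamma^Y\mathcal K=\mathcal K^\perp$. The condition ${\mathcal P}_{-,{\mathcal L}_0}$ requires the tangential and normal boundary values to lie in $\Omega_+\oplus\Gamma^Y\mathcal K$, and ${\mathcal P}_{+,{\mathcal L}_1}$ requires them to lie in $\Omega_-\oplus\mathcal K$. The condition $\widetilde{\mathcal P}_0$ is the first on even forms and the second on odd forms, and $\widetilde{\mathcal P}_1$ is the reverse. In our notation $\widetilde{\mathcal P}_j$ is given by $W_j=W'_j\oplus L_j$, where
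$$W_j'=\bigoplus_{q\equiv j\ (\mathrm{mod}\,2)}(\Omega^q_+\oplus\Omega_-^{q+1}),\qquad L_0=(\Gamma^Y\mathcal K)^{\even}\oplus\mathcal K^{\odd},\qquad L_1=\Gamma^YL_0 .$$
The element $\rho(\widetilde{\mathcal P}_j,\nabla,g)$ of \cite[Definition 5.3]{HL} is $\rho(W_j)$. Likewise
$$W_{V_g}=W'\oplus L,\qquad W'\subset\HH^\perp,\qquad L=(\HH^n\cap\HH^-)\oplus\HH^{>n}.$$

The space $\HH^\perp$ is the orthogonal sum of blocks $\langle a,b,\Gamma^Yb,\Gamma^Ya\rangle$. Here $a$ runs over an orthonormal eigenbasis of $\Delta^Y_{q,+}$ for $0\leq q<n$, with eigenvalue $\mu^2$, $\mu>0$, and $b=\nabla a/\mu$. In such a block
\begin{equation}\label{E:blocks}
W'_j=\begin{cases}\langle a,b\rangle,&q\equiv j,\\ \langle\Gamma^Yb,\Gamma^Ya\rangle,&q\not\equiv j,\end{cases}\qquad
W'=\begin{cases}\langle\Gamma^Yb,\Gamma^Ya\rangle,&q<n-1,\\ \langle\Gamma^Yb-b,\Gamma^Ya\rangle,&q=n-1.\end{cases}
\end{equation}
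In particular $W'$ and $W_j'$ are acyclic. We shall pass from $W'\oplus L$ to $W'\oplus L_j$ and then to $W'_j\oplus L_j$.

\subsection{Change of the harmonic part}
Both $L$ and $L_j$ are graphs of parity preserving maps $\HH^-\to\HH^+$ which have norm at most $1$ in the parity of $n$ and are unitary in the other parity. We join them by a smooth path $L(t)$ of such graphs and put $W(t)=W'\oplus L(t)$. These complexes are graded only modulo $2$. Lemmas \ref{L:decomp} and \ref{L:frame} and the definition of $\rho(W)$ apply to them with parity in place of degree, provided that determinant lines are identified up to sign.

The complexes $W_j$ and $W(t)$ are admissible. Indeed $W_j$ is well-posed in the sense of Seeley by \cite[Section 2.4]{HL}, and so is $W(t)$, since it differs from $W_{V_g}$ in finitely many dimensions. Well-posed conditions have elliptic regularity, and their adjoints are the well-posed conditions given by the annihilator for the Green form (\cite{Gr2}). On forms of the parity of $n$, the boundary term of $2\Imm\langle\epsilon\B\phi,\phi\rangle$ is
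$$-\langle\Gamma^Y\iota^*\phi,\iota^*\phi\rangle_Y+\langle\Gamma^Y\iota^*\Gamma\phi,\iota^*\Gamma\phi\rangle_Y$$
by (\ref{E:Green}), and our boundary values form a maximal non-negative subspace for it. Hence $\Imm\langle D\phi,\phi\rangle\geq-c\|\phi\|^2$, and the same holds for $-D^*$. This gives the resolvent and its bound.

\begin{lemma}\label{L:harm}
Let $\varpi_j:L\to L_j$ be the projection along $\HH^+$. Then $\rho(W'\oplus L_j)$ is defined and equals $\pm(1\otimes\Det\varpi_j)\,\rho(\nabla,g,V_g)$.
\end{lemma}

\begin{proof}
We use (\ref{E:family}) with $\widehat W=W'\oplus\HH$, $X=\HH^+$ and $\pi_t$ the projection along $W(t)$. It is enough to compute the derivative at one value of $t$, which we call $0$. By Lemma \ref{L:decomp}, for $z$ outside a discrete set the map $T-z:\Omega_{W(t)}\to\Omega^\bullet(M,E)$ has the inverse
\begin{equation}\label{E:RT}
R^T(z)=(T|_{A}-z)^{-1}\Pi-z^{-1}P_-+(\beta\B|_{\Imm P_+}-z)^{-1}P_+ .
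\end{equation}
By (\ref{E:Green}) its norm is $O(|z|^{-1})$ on rays in the lower half plane. We choose $\gamma$ to miss its poles. The first two terms do not contribute to an integral over $\gamma$, so $Z(s)=\Str\frac i{2\pi}\int_\gamma z^{-s}R^T(z)\,dz$.

With $e$ as in (\ref{E:K0}), put $K(z)f=e-R^T(z)(T-z)e$. This is bounded in $L^2$ along $\gamma$. Since $(\beta\B)^{-1}P_+Te=h\nabla e$, formula (\ref{E:RT}) shows that (\ref{E:mean}) holds again. As before $R^T_t-R^T_0=-K_t(z)\pi_t\iota^*R^T_0$ and $\partial_zK=R^TK$. This difference of resolvents has finite rank and is bounded along $\gamma$, because $|\pi_t\iota^*\phi|\leq C(\|\phi\|+\|\nabla\phi\|)$. Therefore
$$\dot Z(s)=-s\,\frac i{2\pi}\int_\gamma z^{-s-1}\Str\left(\dot\pi\iota^*K(z)\right)dz .$$

Let $y(u)$ be the $\HH^-$-component of the tangential part of $K(z)f$ on the collar. By (\ref{E:normal}), the equation $(T-z)K(z)f=0$ gives $y(u)=e^{izu}y(0)$. As $K(z)$ is bounded, $y(0)=O(e^{-c|z|})$ along $\gamma$. Since $\dot\pi$ vanishes on $W'\oplus\HH^+$, the integrand above decreases exponentially. So $\dot Z$ is entire, $Z$ stays regular at $0$ along the path, and
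$$\frac d{dt}\log\Det_{\gr}=\Str(\dot\pi I_0).$$

The inclusion $I:\HH^+\to\widehat W$ is a lift with $\dot\pi I=0$, and $\tau_t^I$ is the determinant of the projection $L(0)\to L(t)$ along $\HH^+$. By Lemma \ref{L:frame} and (\ref{E:change}), the logarithmic derivative of $(1\otimes\tau_t^I)^{-1}\rho_{[0,\lambda]}(t)$ is $-\Str(\dot\pi I_0)$. The two terms cancel, which proves the lemma.
\end{proof}

\subsection{The zeta functions on the half-infinite cylinder}
Let $D^1_c$ and $D_c^2$ be the operator $D$ on the forms on $[0,\infty)\times Y$ with coefficients in $\HH^\perp$, under the conditions $W'_j$ and $W'$ respectively. Let $\mu_0$ be the smallest $\mu$, and choose $\lambda<\mu_0$.

\begin{lemma}\label{L:cyl}
The resolvents $R_c^1(z)$, $R^2_c(z)$ exist for $|z|<\mu_0$ and for $\Imm z<0$. The function $Z_c(s)=\Tr\Theta\left((D_c^1)^{-s}-(D^2_c)^{-s}\right)$ is regular at $0$, and $e^{-Z_c'(0)}$ is the number $c_j$ in (\ref{E:cj}).
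\end{lemma}

\begin{proof}
In one block we write the elements of $\ker(\Gamma-\epsilon)$ as $\phi+\epsilon\Gamma\phi$ with $\phi=f_1a+f_2b+du\wedge(f_3a+f_4b)$. Then $D=\nabla+\nabla^\#$ acts by
$$(f_1,f_2,f_3,f_4)\mapsto(\mu f_2-f_3',\ \mu f_1-f_4',\ f_1'-\mu f_4,\ f_2'-\mu f_3).$$
Since $w_{m-q}=w_q$, we have $\Theta=\operatorname{diag}(w_q,w_{q+1},w_{q+1},w_{q+2})$. By (\ref{E:normal}) with $\nu=-du$, the subspaces $\langle a,b\rangle$, $\langle\Gamma^Yb,\Gamma^Ya\rangle$ and $\langle\Gamma^Yb-b,\Gamma^Ya\rangle$ in (\ref{E:blocks}) give the following conditions at $u=0$:
$$\text{(abs)}\ \ f_3=f_4=0,\qquad\text{(rel)}\ \ f_1=f_2=0,\qquad\text{(loc)}\ \ f_1=f_2+if_4=0 .$$

The operators $D_{\rm abs}$ and $D_{\rm rel}$ are self-adjoint and reverse the parity of $\phi$. Their squares are $-\partial_u^2+\mu^2$. For (abs) the square has the Neumann condition on $f_1,f_2$ and the Dirichlet condition on $f_3,f_4$, and for (rel) the reverse. The difference of the Neumann and Dirichlet heat operators has trace $\frac12e^{-t\mu^2}$, and the parity preserving part of $D^{-s}$ is $\frac12(1+e^{-i\pi s})|D|^{-s}$. Since $w_q-w_{q+2}=4(-1)^q$,
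\begin{equation}\label{E:absrel}
\Tr\Theta\left(D_{\rm abs}^{-s}-D_{\rm rel}^{-s}\right)=(-1)^q(1+e^{-i\pi s})\mu^{-s}.
\end{equation}

Now let $q=n-1$ and $\kappa=\sqrt{\mu^2-z^2}$ with $\re\kappa>0$. The decaying solutions of $(D-z)\phi=0$ with $f_1(0)=0$ are the multiples of $\phi_z=e^{-\kappa u}(0,\kappa,-\mu,z)$, and $\Theta\phi_z=\epsilon\phi_z$. The functionals $l_1=f_2(0)$ and $l_2=f_2(0)+if_4(0)$ take on $\phi_z$ the nonzero values $\kappa$ and $\kappa+iz$. Hence $R_{\rm loc}(z)$ exists in the stated region, and
$$R_{\rm rel}-R_{\rm loc}=-\kappa^{-1}\phi_z\,l_1R_{\rm loc},\qquad R_{\rm loc}\phi_z=\partial_z\phi_z-\phi_z\,\partial_z\log(\kappa+iz).$$
The resolvents are bounded uniformly over the blocks, by scaling for $|z|<\mu_0$ and by (\ref{E:Green}) for $\Imm z<0$. We obtain $\Tr\Theta(R_{\rm rel}-R_{\rm loc})=-\epsilon\,\partial_z\log F$ with $F=\kappa/(\kappa+iz)$. Thus $\Tr\Theta(D_{\rm rel}^{-s}-D_{\rm loc}^{-s})=\epsilon\mu^{-s}r(s)$, where for $s$ near $0$ and $\mu=1$
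$$r(s)=-\frac i{2\pi}(1-e^{-2\pi is})\int_0^{e^{i\theta}\infty}z^{-s}\,\partial_z\log F\,dz .$$
Since $F(0)=1$ and $F=\frac12+O(|z|^{-2})$ on the ray, $r(0)=0$ and $r'(0)=-\log2$. Summing over the blocks by (\ref{E:blocks}) and (\ref{E:absrel}), we get
$$Z_c(s)=(1+e^{-i\pi s})\sum_{q<n,\ q\equiv j}(-1)^q\zeta^Y_q(s/2)+\epsilon\,r(s)\,\zeta^Y_{n-1}(s/2).$$
Each $\zeta^Y_q$ is an alternating sum of zeta functions of Laplacians on $Y$, hence regular at $0$. Differentiation gives (\ref{E:cj}).
\end{proof}

\subsection{Change of the non-harmonic part}
Put $W^1=W_j'\oplus L_j$ and $W^2=W'\oplus L_j$. The cohomologies of $\Omega_{W^1}$ and $\Omega_{W^2}$ are both identified with that of the subcomplex $\Omega_{L_j}$.

\begin{lemma}\label{L:stretch}
$\rho(W^1)=c_j\,\rho(W^2)$.
\end{lemma}

\begin{proof}
On the collar every form splits into a harmonic and a non-harmonic part, with coefficients in $\HH$ and $\HH^\perp$. We stretch only the second. Let $g_\ell=f_\ell(u)^2du^2+g|_Y$, $\ell\geq\ell_0$, be a smooth family with $g_{\ell_0}=g$, in which the collar has length $\ell$ and $f_\ell=1$ near both ends. Let $\Gamma_\ell$ be the chirality operator of $g_\ell$ on the non-harmonic part, and that of $g$ on the harmonic part and outside the collar. We define the inner product in the same way. Elliptic regularity and (\ref{E:Green}) hold for each part separately. So $W^1$ and $W^2$ remain admissible, and the proofs of Lemmas \ref{L:decomp} and \ref{L:var} and of (\ref{E:Z}) apply to $\Gamma_\ell$. We parametrize the stretched collar by $u\in[0,\ell]$.

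For $z\in\gamma$ and $\lambda<\mu_0$ we have $\re\kappa\geq c(\mu+|z|)$. In each block a solution of $(D-z)\phi=0$ is a combination of $e^{\pm\kappa u}$. This gives the following estimate.
\begin{itemize}
\item[$(*)$] Restricting non-harmonic $L^2$-solutions from an interval to the points at distance at least $\delta$ from its ends is an operator $L^2\to H^1$ of trace norm $O(e^{-c\delta|z|})$, uniformly for $\delta$ bounded away from $0$.
\end{itemize}

\emph{Independence of $\ell$.} The range of $R^1(z)-R^2(z)$ consists of solutions, and $\alpha=\dot\Gamma_\ell\Gamma_\ell$ acts only on the non-harmonic part inside the collar. By $(*)$, the function $\Tr\beta\alpha((D^1)^{-s}-(D^2)^{-s})$ is entire. At $s=0$ the rays of $\gamma$ cancel, and its value is $-\Tr\beta\alpha(\Pi^1-\Pi^2)$. By Lemma \ref{L:var} the quotient
\begin{equation}\label{E:quot}
\rho(W^1)/\rho(W^2)=e^{-(Z^1-Z^2)'(0)}\,\rho^1_{[0,\lambda]}/\rho^2_{[0,\lambda]}
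\end{equation}
is independent of $\ell$. We compute its limit as $\ell\to\infty$.

\emph{The zeta functions.} Let $D_\infty$ be the operator in which the non-harmonic part lives on an infinite cylindrical end, while the harmonic part keeps the condition $L_j$. It is a self-adjoint operator with essential spectrum in $\mathbb R\setminus(-\mu_0,\mu_0)$, plus a compactly supported endomorphism. So its remaining spectrum is discrete and lies in a horizontal strip. We choose $\gamma$ to miss it.

Let $\psi_1$ be the projection onto the non-harmonic part on $u\leq\ell/2$, and let $\psi_2=1-\psi_1$. Let $\chi_1$ and $1-\chi_2$ be smooth versions of $\psi_1$, which pass from $1$ to $0$ on unit intervals at $u=3\ell/4$ and $u=\ell/4$ respectively. For $i=1,2$,
$$(D^i-z)(\chi_1R^i_c\psi_1+\chi_2R_\infty\psi_2)=1+[D,\chi_1]R_c^i\psi_1+[D,\chi_2]R_\infty\psi_2 .$$
By $(*)$ the last two terms have trace norm $O(e^{-c\ell|z|})$. Hence for large $\ell$ and $z\in\gamma$,
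\begin{equation}\label{E:patch}
R^i(z)=\chi_1R^i_c(z)\psi_1+\chi_2R_\infty(z)\psi_2+O(e^{-c\ell|z|}),
\end{equation}
both in the trace norm and in the norm of operators $L^2\to H^1$. By $(*)$ again, $(1-\psi_1)(R_c^1-R^2_c)$ has trace norm $O(e^{-c\ell|z|})$. It follows from (\ref{E:Z}) that $Z^1-Z^2-Z_c$ is entire and tends to zero locally uniformly. By Lemma \ref{L:cyl} the first factor in (\ref{E:quot}) tends to $c_j$.

\emph{The finite dimensional part.} Integrating (\ref{E:patch}) over $|z|=\lambda$ gives $\Pi^i=\chi_2\Pi_\infty\psi_2+O(e^{-c\ell})$. So $\Pi^1$ and $\Pi^2$ are uniformly bounded and have the same bounded rank. Moreover, for $\phi\in A^1$ the non-harmonic part $\omega$ of $\iota^*\phi$ is $O(e^{-c\ell}\|\phi\|)$. Let $h_Y$ be the Hodge contraction of $\HH^\perp$, extended by zero on $\HH$, and let $\chi(u)$ be a fixed cutoff function equal to $1$ near $u=0$. Then
$$\Psi\phi=\phi-\nabla(\chi h_Y\iota^*\phi)-\chi h_Y\iota^*\nabla\phi=\phi-\chi\omega-d\chi\wedge h_Y\omega$$
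is a chain map $\Omega_{W^1}\to\Omega_{L_j}$ which is the identity on $\Omega_{L_j}$. Hence $J=\Pi^2\Psi:A^1\to A^2$ is a chain map inducing our identification of the cohomologies, and $\|J\phi-\phi\|=O(e^{-c\ell}\|\phi\|)$. For large $\ell$ it is an isomorphism, and $J^{-1}\Gamma_\ell J=\Gamma_\ell+O(e^{-c\ell})$. By (\ref{E:cGamma}) the second factor in (\ref{E:quot}) tends to $1$.
\end{proof}

Lemmas \ref{L:harm} and \ref{L:stretch} give the following result. The first of them is not needed when $\HH=0$.

\begin{theorem}\label{T:compare}
Assume that $g$ is a product near $Y$ and that $E|_Y$ is unitary. Then for $j=0,1$, under the isomorphisms (\ref{E:split}),
$$\rho(\widetilde{\mathcal P}_j,\nabla,g)=\pm\,c_j\,(1\otimes\Det\varpi_j)\,\rho(\nabla,g,V_g),$$
where $c_j$ is given by (\ref{E:cj}). If $H^\bullet(Y,E)=0$, then $\rho(\widetilde{\mathcal P}_j,\nabla,g)=c_j\,\rho(\nabla,g,V_g)$ in $\Det H^\bullet(M;E)$.
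\end{theorem}

\noindent{\it Remark}: The line $\mathfrak l(Y,E|_Y)$ in Theorem \ref{T:parallel} is needed even in the acyclic case. Let $m=3$, and let $E$, $E'$ be Hermitian flat bundles of the same rank with zero absolute and relative cohomology. By \cite[Theorem 2.12]{HL1} (restated in \cite[Section 4.3]{HL}), $|\rho(\widetilde{\mathcal P}_1,\nabla,g)|^2\Det\Delta^Y_{0,+}$ is the square of the relative Ray--Singer torsion, which is the same for all metrics that are products near $Y$ (\cite{Lu}). The number $c_1$ depends only on the rank and on the Euler characteristic of $Y$. So Theorem \ref{T:compare} gives
$$\left|\frac{\rho_{\an}(\nabla,V_g)}{\rho_{\an}(\nabla',V_g)}\right|^2=\mathrm{const}\cdot\frac{\Det\Delta^Y_{0,+}(E')}{\Det\Delta^Y_{0,+}(E)} .$$
For generic flat line bundles on a solid torus, the right side is the squared modulus of a quotient of theta functions (\cite{RS}), and it is not constant in the complex structure of $Y$.

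\end{document}
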